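\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Full Range of Interpolatory Estimates\\
between Riesz Transforms and Haar Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{The main results}

In this paper we find all exponents $1\le p,r,s\le\infty$ and $0<\theta<1$ for which the $L^p$ norm of a directional Haar projection of $u$ is controlled by $\|u\|_r^{1-\theta}\|R_{i_0}u\|_s^{\theta}$, where $R_{i_0}$ is a single Riesz transform; see Theorem~\ref{main}. The theorem of J.~Lee, P.~F.~X.~M\"uller and S.~M\"uller \cite{LMM} is the case $p=r=s$. The exponent $\theta$ can never exceed $1/2$. We show that this barrier comes from fixing the dyadic grid. On average over translations the exponent is $1$, up to a logarithm whose power we determine; see Theorem~\ref{average}.

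\subsection{Interpolatory estimates with three exponents}

Let $n\ge2$. For a dyadic interval $I$ put $h_I^0=1_I$, and let $h_I^1=h_I$ equal $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. Let $\cS_k$ be the collection of dyadic cubes $Q=I_1\times\dots\times I_n$ of side length $\ell(Q)=2^{-k}$, and let $\cS=\bigcup_k\cS_k$. For $\varepsilon\in\{0,1\}^n\setminus\{0\}$ the Haar functions and the directional Haar projection are
\[
h_Q^{(\varepsilon)}(x)=\prod_{i=1}^nh_{I_i}^{\varepsilon_i}(x_i),\qquad
P^{(\varepsilon)}u=\sum_{Q\in\cS}\la u,h_Q^{(\varepsilon)}\ra h_Q^{(\varepsilon)}|Q|^{-1}.
\]
The Riesz transform $R_j$ has Fourier multiplier $-\sqrt{-1}\,\xi_j/|\xi|$. These operators are defined on $\cL=\bigcup_{1<t<\infty}L^t(\bR^n)$. We write $t'$ for the conjugate exponent of $t$, and put
\[
\cA_{i_0}=\{\varepsilon\in\{0,1\}^n:\varepsilon_{i_0}=1\},\qquad \theta_p=\min\{1/2,\,1/p'\}.
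\]
The main theorem of \cite{LMM} states that
\begin{equation}\label{lmm}
\|P^{(\varepsilon)}u\|_p\le C\|u\|_p^{1-\theta_p}\|R_{i_0}u\|_p^{\theta_p},\qquad 1<p<\infty,\quad\varepsilon\in\cA_{i_0},
\end{equation}
and that $\theta_p$ is optimal. The case $n=p=2$ is due to S.~M\"uller \cite{SM}. R.~Lechner \cite{Le} extended \eqref{lmm} to functions with values in UMD spaces, and P.~F.~X.~M\"uller and S.~M\"uller \cite{MM} treated H\"older continuous wavelets. Those estimates use the same Lebesgue exponent in all three norms. Our main theorem removes this restriction and decides every endpoint.

\begin{theor}\label{main}
Let $n\ge2$, $\varepsilon\in\cA_{i_0}$, $1\le p,r,s\le\infty$ and $0<\theta<1$. There is a constant $C$ such that
\begin{equation}\label{est}
\|P^{(\varepsilon)}u\|_p\le C\|u\|_r^{1-\theta}\|R_{i_0}u\|_s^{\theta}\qquad\text{for all }u\in\cL
\end{equation}
if and only if
\begin{equation}\label{range}
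\frac1p=\frac{1-\theta}r+\frac\theta s,\qquad \theta\le\theta_p,
\end{equation}
and none of the following three cases occurs:
\[
{\rm(a)}\ \ (r,s)=(\infty,\infty),\qquad
{\rm(b)}\ \ (r,s)=(1,\infty),\qquad
{\rm(c)}\ \ (r,s,\theta)=(\infty,1,\tfrac12).
\]
Whenever \eqref{est} holds, an $L^\infty$ norm on its right hand side may be replaced by the seminorm of $\BMO(\bR^n)$.
\end{theor}

In particular,
\begin{align}
\|P^{(\varepsilon)}u\|_2^2&\le C\|u\|_r\,\|R_{i_0}u\|_{r'},&&1<r<\infty,\notag\\
\|P^{(\varepsilon)}u\|_{2s}^2&\le C\|u\|_{\BMO}\,\|R_{i_0}u\|_s,&&1<s<\infty,\notag\\
\|P^{(\varepsilon)}u\|_p^p&\le C\|u\|_{1/(2-p)}\,\|R_{i_0}u\|_1^{p-1},&&1<p<2.\label{L1}
\end{align}
The last estimate is the hardest one, because it involves $L^1$ and not the Hardy space. For comparison, let $1<p<2$ and $|u|\le1_{[0,1]^n}$. Then \eqref{L1} bounds $\|P^{(\varepsilon)}u\|_p$ by $C\|R_{i_0}u\|_1^{1/p'}$, while \eqref{lmm} and interpolation between $L^1$ and $\BMO$ give the power $1/(pp')$.

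Theorem~\ref{main} is analogous to the classification of Gagliardo--Nirenberg inequalities by H.~Brezis and P.~Mironescu \cite{BM}. Case (c) corresponds to the fact that a jump does not belong to $H^{1/2}$. Estimate \eqref{L1} corresponds to the inequalities for functions of bounded variation of A.~Cohen, W.~Dahmen, I.~Daubechies and R.~DeVore \cite{CDDD}. We do not use \eqref{lmm}, and a short new proof of it is contained in Sections~\ref{reduction} and~\ref{prooflocal}.

\subsection{Translated grids and separately convex integrands}

Put $u^y=u(\cdot+y)$ and $P_{i_0}=\sum_{\varepsilon\in\cA_{i_0}}P^{(\varepsilon)}$. Note that $\|P^{(\varepsilon)}u\|_p\le C\|P_{i_0}u\|_p$ for $\varepsilon\in\cA_{i_0}$ and $1<p<\infty$.

\begin{theor}\label{average}
Let $n\ge2$, $1<p<\infty$ and $\beta_p=\max\{1/2,1/p\}$. For $0\ne u\in L^p(\bR^n)$,
\begin{equation}\label{av}
\limsup_{L\to\infty}\Big(2^{-nL}\int_{[0,2^L]^n}\|P_{i_0}u^y\|_p^p\,dy\Big)^{1/p}
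\le C\|R_{i_0}u\|_p\,\log^{\beta_p}\Big(2+\frac{\|u\|_p}{\|R_{i_0}u\|_p}\Big).
\end{equation}
This is optimal even if one may choose the best translation. More precisely, there is $c>0$ such that for every small $\delta>0$ some $u$ satisfies
\begin{equation}\label{avsharp}
\|u\|_p=1,\qquad\|R_{i_0}u\|_p\le\delta,\qquad
\inf_y\|P_{i_0}u^y\|_p\ge c\,\delta\log^{\beta_p}(1/\delta).
\end{equation}
\end{theor}

A bound of this shape, with the first power of the logarithm and a fixed grid, was proved for Lipschitz wavelets in \cite{SM,MM}. Averaging over dyadic grids is a classical device; see J.~Garnett and P.~Jones \cite{GJ} and S.~Petermichl \cite{Pe}.

\paragraph{A consequence of Theorem~\ref{average}.}
Estimate \eqref{lmm} was designed for Tartar's conjecture on separately convex integrands, and in that application the grid can be chosen freely. Let $F:\bR^n\to\bR$ be separately convex, with $F(0)=0$ and $|F(a)-F(b)|\le(|a|+|b|)^{p-1}|a-b|$. Let $w:\bR^n\to\bR^n$ satisfy $\|w\|_p\le1$ and $\|R_iw_j\|_p\le\delta\le1/2$ for $i\ne j$. Then
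\begin{equation}\label{jensen}
\int_{\bR^n}F(w)\,dx\ge-C\delta\log^{\beta_p}(1/\delta).
\end{equation}
Indeed, put $\mathbf Pw=(P^{(e_1)}w_1,\dots,P^{(e_n)}w_n)$. Jensen's inequality on the range of $\mathbf P$, proved in \cite[Section 1.2]{LMM}, gives $\int F(\mathbf Pw)\ge0$ for finite Haar sums, hence for all $w\in L^p$. Every nonzero $\varepsilon\ne e_j$ lies in $\cA_i$ for some $i\ne j$. So \eqref{av} provides $y$ with $\|w^y-\mathbf Pw^y\|_p\le C\delta\log^{\beta_p}(1/\delta)$, and H\"older's inequality yields \eqref{jensen}. The same argument based on \eqref{lmm} gives only the lower bound $-C\delta^{\theta_p}$.

\section{Reduction to two critical estimates}\label{reduction}

In this section we state two estimates and deduce the positive part of Theorem~\ref{main} from them. The standard facts we use are listed in Section~\ref{tools}. The negative part is proved in Section~\ref{sharp}.

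From now on $i_0=1$ and $\varepsilon\in\cA_1$. We drop the superscript $(\varepsilon)$ and put
\[
c_Q(f)=\la f,h_Q\ra|Q|^{-1},\qquad \bS f=\Big(\sum_Q|c_Q(f)|^21_Q\Big)^{1/2}.
\]
The mean of $f$ over $Q$ is $\la f\ra_Q$. Constants implicit in $\ls$ depend only on $n$ and on the exponents. In proving upper bounds we may take all functions real. Given $u\in\cL$, set $v=R_1u$, $f_j=R_j^2u$ and $g_j=R_jv$. Then
\begin{equation}\label{curl}
u=-\sum_{j=1}^nf_j,\qquad f_1=g_1,\qquad \partial_1f_j=\partial_jg_j.
\end{equation}
This is a form of the identity for $R_1^{-1}$ used in \cite{SM,LMM}.

\begin{theor}\label{local}
Let $1<p\le2$, $1<r,s<\infty$ and $1/r+(p-1)/s=1$. Let $Q_0\in\cS$, $f\in L^r(Q_0)$ and $g\in L^s(Q_0)$. Suppose that $f=g$, or that $\partial_1f=\partial_jg$ in the interior of $Q_0$ for some $j\ge2$. Then
\[
\int\Big(\sum_{Q\subseteq Q_0}c_Q(f)^21_Q\Big)^{p/2}\ls\|f\|_{L^r(Q_0)}\|g\|_{L^s(Q_0)}^{p-1}.
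\]
\end{theor}

\begin{theor}\label{endpoint}
Let $1<p<2$ and $r=1/(2-p)$. If $u\in L^r$ and $v=R_1u\in L^1$, then
$\|Pu\|_p^p\ls\|u\|_r\|v\|_1^{p-1}$.
\end{theor}

\paragraph{Proof of the positive part of Theorem~\ref{main}.}
Let $\|\cdot\|_{(t)}$ denote the $L^t$ norm if $t<\infty$ and the $\BMO$ seminorm if $t=\infty$. Assume \eqref{range} and exclude (a), (b), (c). Then $1<p<\infty$. Also $r>1$, since $r=1$ and \eqref{range} force $s=\infty$.

First let $p\le2$ and $\theta=1/p'$, so that $1/r+(p-1)/s=1$. Here $s=\infty$ would give (b), and $r=\infty$ would give (c). If $s=1$, Theorem~\ref{endpoint} applies. If $s>1$, apply Theorem~\ref{local} to the pairs $(f_j,g_j)$. Any finite family of dyadic cubes is covered by $2^n$ dyadic cubes, so $\|\bS f_j\|_p^p\ls\|u\|_r\|v\|_s^{p-1}$. This gives \eqref{est}.

Next let $p>2$ and $\theta=1/2$. Since $1/r+1/s<1$, there is $1<t<\infty$ with $t<r$ and $t'<s$. Let $\Phi$ be a finite partial sum of $Pf_j$. Apply Theorem~\ref{local}, with exponents $(2,t,t')$, to $f_j-\la f_j\ra_{Q_0}$ and $g_j-\la g_j\ra_{Q_0}$ on each $Q_0\in\cS$. For the sharp functions defined in \eqref{sharpdef} below this gives
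\[
(\Phi_2^\#)^2\ls(f_j)_t^\#\,(g_j)_{t'}^\#.
\]
Hence $\|\Phi\|_p^2\ls\|f_j\|_{(r)}\|g_j\|_{(s)}\ls\|u\|_{(r)}\|v\|_{(s)}$, as required.

Finally let $\theta<\theta_p$. Put $\eta=\theta/\theta_p$ and $1/t=(1-\eta)/r+\eta/s$. Then $1<t<\infty$, and the quadruple $(p,r,t,\theta_p)$ has just been treated. It remains to insert the bound $\|v\|_t\ls\|u\|_{(r)}^{1-\eta}\|v\|_{(s)}^\eta$, which follows from \eqref{holder}. \qed

\section{Tools}\label{tools}

\paragraph{Square functions.}
For $1<t<\infty$ we have $\|Pf\|_t\simeq\|\bS f\|_t\ls\|f\|_t$. On the real line,
\begin{equation}\label{LP}
\Big\|\Big(\sum_I\la f,\phi_I\ra^2|I|^{-2}1_I\Big)^{1/2}\Big\|_t\ls\|f\|_t
\end{equation}
holds for $\phi_I=h_I$. It also holds if each $\phi_I$ has integral zero, support in $3I$, and Lipschitz constant at most $C/|I|$. See \cite{MC} and \cite[Section 3]{LMM}.

\paragraph{Maximal functions and interpolation.}
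Our references are \cite{BS,St}. Let $M$ be the Hardy--Littlewood maximal operator, and $M_1$ its one dimensional version in the variable $x_1$. The vector valued inequality of C.~Fefferman and E.~M.~Stein says that $M$ maps $L^1(\ell^2)$ to $L^{1,\infty}(\ell^2)$. For $1\le t<\infty$ put
\begin{equation}\label{sharpdef}
f_t^\#(x)=\sup_{x\in Q\in\cS}\big\la|f-\la f\ra_Q|^t\big\ra_Q^{1/t}.
\end{equation}
Then $\|f_t^\#\|_r\ls\|f\|_{(r)}$ for $t<r\le\infty$, and $\|f\|_p\ls\|f_2^\#\|_p$ for $f\in L^p$, $2<p<\infty$. For $f\in\cL$ we have $\|R_jf\|_{(t)}\ls\|f\|_{(t)}$ if $1<t\le\infty$, and
\begin{equation}\label{holder}
\|f\|_t\ls\|f\|_{(r)}^{1-\eta}\|f\|_{(s)}^\eta
\qquad\text{if}\quad 0<\frac1t=\frac{1-\eta}r+\frac\eta s<1,\quad0<\eta<1,\quad 1\le r,s\le\infty.
\end{equation}
We fix an even function $\vp\ge0$ in $C_c^\infty$ of the unit ball with $\int\vp=1$, and put $\vp_\rho=\rho^{-n}\vp(\cdot/\rho)$. For $w\in W^{1,1}_{\rm loc}$ one has $|w-\vp_\rho*w|\ls\rho M(\nabla w)$ almost everywhere.

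\paragraph{Ring domains.}
Let $\Gamma_k$ be the set of points with at least one coordinate in $2^{-k-1}\bZ$. For $Q\in\cS_k$ and $\sigma>0$ define
\[
d_k(x)=2^k\dist(x,\Gamma_k),\qquad \Sigma_Q(\sigma)=Q\cap\{d_k\le\sigma\}.
\]
This set is covered by $3n$ slabs of thickness $2\sigma\ell(Q)$, and it equals $Q$ if $\sigma\ge1/4$. The next lemma refines the $\BMO$ estimate for ring domains in \cite[Theorem 4.1]{LMM}.

\begin{lemma}\label{ring}
Let $(\alpha_Q)$ be finitely supported, with $0\le\alpha_Q\le\alpha$ and $\sum_{Q\subseteq W}\alpha_Q|Q|\le\beta|W|$ for all $W\in\cS$. Then for $\sigma>0$ and $1\le t<\infty$,
\[
\int\Big(\sum_Q\alpha_Q1_{\Sigma_Q(\sigma)}\Big)^t\ls(\alpha+\sigma\beta)^{t-1}\sigma\sum_Q\alpha_Q|Q|.
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma\le1/4$ is a power of $2$. Up to a null set, $\Sigma_Q(\sigma)$ is then a union of dyadic cubes $E$ of side $\sigma\ell(Q)$. Put $\omega_E=\alpha_Q$ for these cubes, and $\omega_E=0$ for cubes not arising in this way.

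Consider $\sum_{E\subseteq W}\omega_E|E|$ for $W\in\cS$. The cubes $Q\subseteq W$ contribute at most $C\sigma\beta|W|$. A cube $Q\supsetneq W$ contributes only if $\sigma\ell(Q)\le\ell(W)$, and then at most $C\alpha|W|\sigma\ell(Q)/\ell(W)$. So the sum is at most $D|W|$, with $D=C(\alpha+\sigma\beta)$. For integer $t$ we obtain
\[
\int\Big(\sum_E\omega_E1_E\Big)^t\le t!\sum_{E_1\supseteq\dots\supseteq E_t}\omega_{E_1}\cdots\omega_{E_t}|E_t|\le t!\,D^{t-1}\sum_E\omega_E|E|.
\]
The last sum is at most $C\sigma\sum\alpha_Q|Q|$. H\"older's inequality gives the other values of $t$.
\end{proof}

We also need the following remark. If $(N_b)$ is a finitely supported family of nonnegative integers, indexed by the powers $b$ of $2$, then
\begin{equation}\label{lac}
\sum_bbN_b\le4\max_bbN_b^2.
\end{equation}
Indeed, if $\lambda$ is the maximum and $N_b\ne0$, then $b\le\lambda$ and $bN_b\le\sqrt{b\lambda}$.

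\paragraph{Averages along lines.}
For $l\in\bZ$ put $T_lv(x)=2^l\int_0^{2^{-l}}v(x+te_1)\,dt$. The next lemma takes the place of orthogonality in $L^1$.

\begin{lemma}\label{stretch}
Let $v\in L^1(\bR^n)$ and let $L\ge0$ be an integer. Let $E_l,E_l'$ be measurable sets with $E_l-\nu2^{-l}e_1\subseteq E_l'$ for $\nu=0,\dots,2^L-1$. Then
\[
\sum_l\int_{E_l}|T_lv|\le\sum_l\int_{E_l'}|T_{l-L}v|+L\|v\|_1.
\]
\end{lemma}

\begin{proof}
Let $Z=2^{-L}\sum_\nu|T_lv|(\cdot+\nu2^{-l}e_1)$. Then $Z\ge|T_{l-L}v|$ and $\int Z=\|T_lv\|_1$. Hence
\[
\int_{E_l}|T_lv|\le\int_{E_l'}Z\le\int_{E_l'}|T_{l-L}v|+\big(\|T_lv\|_1-\|T_{l-L}v\|_1\big).
\]
The terms in parentheses are nonnegative, and their sum over $l$ telescopes to at most $L\|v\|_1$.
\end{proof}

\section{The proof of Theorem~\ref{local}}\label{prooflocal}

If $f=g$, use the square function estimate and H\"older's inequality. So let $\partial_1f=\partial_jg$ with $j\ge2$. We integrate out $x_1$, apply the fundamental theorem of calculus in $x_j$, and then sum over the scales.

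\paragraph{Part 1.}
Write $x=(x_1,x')$ and $Q_0=I_0\times Q_0'$. For dyadic $I\subseteq I_0$ let $\Lambda_I(t)=|I|^{-1}\int_{-\infty}^th_I$. This is a tent function supported in $\bar I$, with integral $|I|/4$. Put
\[
f_I(x')=\frac1{|I|}\int f(t,x')h_I(t)\,dt,\qquad g_I(x')=\frac1{|I|}\int g(t,x')\Lambda_I(t)\,dt.
\]
Testing the equation against $\Lambda_I$ gives $f_I=-|I|\partial_jg_I$. Let $I^{(i)}$ be the $i$-th dyadic predecessor of $I$. Define $\tilde f_{I_0}=f_{I_0}$, $\tilde g_{I_0}=g_{I_0}$, and
\[
\tilde f_I=f_I-\tfrac12f_{I^{(1)}},\qquad\tilde g_I=g_I-g_{I^{(1)}}\qquad(I\subsetneq I_0).
\]
For $I\supsetneq I_0$ put $\tilde f_I=\tilde g_I=0$. Then
\begin{equation}\label{tilde}
\tilde f_I=-|I|\partial_j\tilde g_I,\qquad f_I=\sum_{i\ge0}2^{-i}\tilde f_{I^{(i)}}.
\end{equation}
On $Q_0$ define
\[
U(x)^2=\sum_I\tilde f_I(x')^21_I(x_1),\qquad V(x)^2=\sum_I\tilde g_I(x')^21_I(x_1).
\]
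The function $\Lambda_I-\frac12\Lambda_{I^{(1)}}$ has integral zero. So \eqref{LP} in the variable $x_1$, together with H\"older's inequality for the term $I=I_0$, gives
\begin{equation}\label{UV}
\|U\|_t\ls\|f\|_{L^t(Q_0)},\qquad\|V\|_t\ls\|g\|_{L^t(Q_0)},\qquad1<t<\infty.
\end{equation}

\paragraph{Part 2.}
Let $Q=I\times Q'\in\cS_k$ be contained in $Q_0$, and write $h_Q=h_I\otimes h_{Q'}$. By \eqref{tilde},
\begin{equation}\label{ci}
c_Q(f)=\sum_{i\ge0}2^{-i}c_{Q,i},\qquad c_{Q,i}=\la\tilde f_{I^{(i)}}h_{Q'}\ra_{Q'}.
\end{equation}
For $x\in Q$ put $U_{k,i}(x)=|\tilde f_{I^{(i)}}(x')|$ and $V_{k,i}(x)=2^i|\tilde g_{I^{(i)}}(x')|$. Then
\begin{equation}\label{sumk}
\sum_kU_{k,i}^2\le U^2,\qquad\sum_kV_{k,i}^2\le(2^iV)^2.
\end{equation}
We claim that for all $\tau,\sigma>0$,
\begin{align}
|c_{Q,i}|&\le4\tau+\big\la U_{k,i}1_{\{V_{k,i}>\tau\}}\big\ra_Q,\label{level}\\
|c_{Q,i}|\,|Q|&\ls\int_{\Sigma_Q(\sigma)}\big(U_{k,i}+\sigma^{-1}V_{k,i}\big).\label{trace}
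\end{align}
The second estimate will be used in Section~\ref{proofend}.

On almost every segment $[a,b]$ crossing $Q$ in direction $e_j$, the function $F=2^i\tilde g_{I^{(i)}}$ is absolutely continuous, with $|F|=V_{k,i}$ and $\ell(Q)|F'|=U_{k,i}$. Up to sign, the mean of $\tilde f_{I^{(i)}}h_{Q'}$ over the segment is
\[
F(b)-F(a)\qquad\text{or}\qquad F(a)-2F\big(\tfrac{a+b}2\big)+F(b).
\]
Split $F$ into its truncation at the levels $\pm\tau$ and a remainder. The truncation contributes at most $4\tau$, and the remainder at most $\int_a^b|F'|1_{\{|F|>\tau\}}$. Averaging over the segments gives \eqref{level}.

Estimate \eqref{trace} is trivial for $\sigma\ge1/4$. Otherwise bound each of the three values of $F$ by $|F(z)|\le\la|F|\ra_E+\int_E|F'|$, where $E\subseteq[a,b]$ is an interval of length $\sigma\ell(Q)$ with endpoint $z$, and average again.

\paragraph{Part 3.}
Fix $i$, and put $S_i=(\sum_Qc_{Q,i}^21_Q)^{1/2}$ and $W=2^iV$. We show that
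\begin{equation}\label{Si}
\int S_i^p\ls\int UW^{p-1}.
\end{equation}
Choosing $\tau=|c_{Q,i}|/8$ in \eqref{level} gives
\begin{equation}\label{self}
|c_{Q,i}|\le2\big\la U_{k,i}1_{\{8V_{k,i}>|c_{Q,i}|\}}\big\ra_Q.
\end{equation}
In particular $c_{Q,i}^2\le16\la U_{k,i}V_{k,i}\ra_Q$. With \eqref{sumk} this proves \eqref{Si} for $p=2$.

Let $p<2$ and $\lambda>0$. By \eqref{self}, each $Q$ satisfies at least one of the inequalities
\[
|c_{Q,i}|\le4\la U_{k,i}1_{\{W>\lambda\}}\ra_Q,\qquad
c_{Q,i}^2\le32\la U_{k,i}V_{k,i}1_{\{W\le\lambda\}}\ra_Q.
\]
Use the vector valued weak type inequality for cubes of the first kind, and Chebyshev's inequality for the others. This yields
\[
|\{S_i>2\lambda\}|\ls\frac1\lambda\int_{\{W>\lambda\}}U+\frac1{\lambda^2}\int_{\{W\le\lambda\}}UW.
\]
Since $1<p<2$, integration against $\lambda^{p-1}d\lambda$ gives \eqref{Si}.

By \eqref{ci} and \eqref{Si}, the $L^p$ norm of the square function in Theorem~\ref{local} is at most a constant times
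\[
\sum_{i\ge0}2^{-i}2^{i/p'}\Big(\int UV^{p-1}\Big)^{1/p}.
\]
H\"older's inequality and \eqref{UV} finish the proof. \qed

\section{The proof of Theorem~\ref{endpoint}}\label{proofend}

Put $q=p'>2$, so that $r'=q-1$. The term $f_1=R_1v$ in \eqref{curl} is harmless, because
\[
\|Pf_1\|_p^p\ls\|v\|_p^p\le\|v\|_r\|v\|_1^{p-1}.
\]
Fix $j\ge2$ and write $f=f_j$, $g=g_j$. Let $a_Q\ge0$ be a finitely supported family, indexed by the dyadic subcubes of some $Q_0\in\cS$. Put
\[
A=\Big(\sum_Qa_Q^21_Q\Big)^{1/2},\qquad\cN=\int A^q+\int|u|^r+\int|v|.
\]
We shall prove that
\begin{equation}\label{goal}
\sum_Qa_Q|\la f,h_Q\ra|\ls\cN.
\end{equation}
This suffices. Multiply $u\neq0$ by a constant so that $\int|u|^r=\int|v|=\lambda$, say. Given $\phi$ with $\|\phi\|_q=1$, take $a_Q=\lambda^{1/q}|c_Q(\phi)|$ on a finite family of cubes. By \eqref{goal} and duality, $\|Pf\|_p^p\ls\lambda=\|u\|_r\|v\|_1^{p-1}$.

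We record that
\begin{equation}\label{basic}
\sum_Qa_Q^q|Q|\le\cN,\qquad\int\big(|v|^t+|g|^t\big)\ls\cN\quad(1<t\le r).
\end{equation}
Put $A_Q=(\sum_{W\supseteq Q}a_W^2)^{1/2}$. Then $A_Q\le A$ on $Q$, and
\begin{equation}\label{stop}
\sum_{A_Q\le a}a_Q^21_Q\le a^2\qquad(a>0).
\end{equation}
The cubes with $A_Q>1$ contribute to \eqref{goal} at most
\[
\int_{\{A>1\}}A\,\bS f\le\int_{\{A>1\}}A^{r'}+\int(\bS f)^r\ls\cN.
\]
Let $\mu=\min\{1/2,1/r'\}$. Since $r'>1$, we can fix $1<\gamma_0<\gamma<2$ with $\gamma_0\mu>1/r'$. For the cubes with $A_Q\le1$, call $a_Q$ \emph{small} if $a_Q\le A_Q^\gamma$, and \emph{large} otherwise. Small coefficients can be treated with the $L^t$ norms of $v$ for $t>1$. Large coefficients require Lemma~\ref{stretch} and an iteration.

\subsection{Small coefficients}

For $a\in\{1,\frac12,\frac14,\dots\}$ let $\cM_a$ consist of the cubes with $a/2<A_Q\le a$ and $a_Q$ small. They lie in $\Omega=\{A>a/2\}$, and $|\Omega|\ls a^{-q}\cN$. Put
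\[
G_\sigma=\Big(\sum_{Q\in\cM_a}a_Q^21_{\Sigma_Q(\sigma)}\Big)^{1/2}\le a1_\Omega.
\]
By \eqref{stop}, Lemma~\ref{ring} applies with $\alpha=a^{2\gamma}$ and $\beta=a^2$. For $t\ge2$ it gives
\[
\int G_\sigma^t\ls(a^{2\gamma}+\sigma a^2)^{t/2-1}\sigma a^2|\Omega|.
\]
Consequently, for all $\sigma>0$ and $t\ge2$,
\[
\|G_\sigma\|_{r'}\ls a\sigma^\mu|\Omega|^{1/r'},\qquad
\|G_\sigma\|_t\ls(a^\gamma+a\sigma^{1/2})|\Omega|^{1/t}.
\]
For the first bound we used H\"older's inequality on $\Omega$ if $r'<2$, and $G_\sigma\le a1_\Omega$ if $\sigma>1$.

Let $t\ge\max\{2,r'\}$. Apply \eqref{ci}, and then \eqref{trace} with $\sigma_i=2^ia^{\gamma_0}$. By \eqref{sumk}, \eqref{UV} and \eqref{basic},
\begin{align*}
\sum_{Q\in\cM_a}a_Q|\la f,h_Q\ra|
&\ls\sum_{i\ge0}\Big(2^{-i}\|U\|_r\|G_{\sigma_i}\|_{r'}+\sigma_i^{-1}\|V\|_{t'}\|G_{\sigma_i}\|_t\Big)\\
&\ls\Big(a^{\gamma_0\mu-1/r'}+\big(a^{\gamma-\gamma_0}+a^{1-\gamma_0/2}\big)a^{-q/t}\Big)\cN.
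\end{align*}
For large $t$ all powers of $a$ are positive. The sum over $a$ is then at most $C\cN$.

\subsection{Large coefficients: enlarged ring domains}

For $b\in\{1,\frac12,\frac14,\dots\}$ let $\cB_b$ consist of the cubes with $a_Q$ large and $b/2<a_Q\le b$. For these cubes $A_Q\le b^{1/\gamma}$. Put $\kappa=2/\gamma-1\in(0,1)$. By \eqref{stop} and \eqref{basic},
\begin{equation}\label{packing}
\sum_{Q\in\cB_b}1_Q\le4b^{\kappa-1},\qquad\sum_bb^q\sum_{Q\in\cB_b}|Q|\ls\cN.
\end{equation}
Let $K\ge2$ be a constant depending only on $n$, to be specified at the end of the proof. Choose an integer $J\ge2$ so large that
\begin{equation}\label{J}
K2^{-J}D^{1/r'}\le1,\qquad\text{where }D=K2^{J+n-1}.
\end{equation}
This is possible because $r'>1$. Let $m(b)$ be the largest integer $m\ge0$ with $D^m\le b^{-\kappa}$. Then $K^ib\le D^ib\le1$ for $i\le m(b)$, and $2^{-m(b)}\le2b^{\kappa_0}$ with $\kappa_0=\kappa/\log_2D$.

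We enlarge each cube, mainly in direction $e_1$:
\[
B_Q^i=Q+\ell(Q)\big([-2^{Ji},2^{Ji}]\times[-2^i,2^i]^{n-1}\big),\qquad B_Q^0=3Q.
\]
For $0\le i\le m(b)$ let $\cB_{b,i}$ consist of all $W\in\cS$ such that $W\subseteq B_Q^i$ and $\ell(W)=\ell(Q)$ for some $Q\in\cB_b$. For $i>m(b)$ let $\cB_{b,i}$ be empty. Define
\[
N_{b,i}=\sum_{W\in\cB_{b,i}}1_{\Sigma_W(K^ib)},\qquad
\Omega_k^i=\bigcup_b\ \bigcup_{W\in\cB_{b,i}\cap\cS_k}\Sigma_W(K^ib).
\]

Each $Q$ gives rise to at most $3^n(D/K)^i$ cubes $W$. Fix $W_0\in\cS$. The cubes $W\subseteq W_0$ with $\ell(W)>2^{-Ji}\ell(W_0)$ belong to $Ji$ generations. The other members of $\cB_{b,i}$ inside $W_0$ come from cubes $Q\subseteq3W_0$. So by \eqref{packing},
\[
\sum_{W\in\cB_{b,i},\,W\subseteq W_0}|W|\ls(D/K)^ib^{\kappa-1}|W_0|.
\]
Apply Lemma~\ref{ring} with $\alpha=1$ and $\sigma=K^ib$. For $i\le m(b)$ we have $\sigma\beta\ls D^ib^\kappa\le1$, and therefore
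\[
\int N_{b,i}^t\ls D^ib\sum_{Q\in\cB_b}|Q|,\qquad1\le t<\infty.
\]
By \eqref{lac}, \eqref{packing} and $r'+1=q$, it follows that
\begin{equation}\label{N}
\Big\|\sum_bbN_{b,i}\Big\|_{r'}\ls(D^i\cN)^{1/r'},\qquad\|N_{b,i}\|_t\ls(b^{-q}\cN)^{1/t}.
\end{equation}

Let $v^*=MM_1(|v|+|g|)$ and define
\[
X_i=\sum_k\int_{\Omega_k^i}|T_{k+1-Ji}v|,\qquad Y_i=\sum_{b:\,m(b)=i}\int v^*N_{b,i}.
\]
These numbers are finite, and they vanish for large $i$. If $t>\max\{r',q/\kappa_0\}$, then \eqref{basic} and \eqref{N} give
\begin{equation}\label{Y}
\sum_i2^{-i}Y_i\ls\sum_bb^{\kappa_0}\|v^*\|_{t'}(b^{-q}\cN)^{1/t}\ls\cN.
\end{equation}
Below we verify the two estimates
\begin{gather}
\sum_b\sum_{Q\in\cB_b}b\,|\la f,h_Q\ra|\ls\cN+\sum_i2^{-i}(X_i+Y_i),\label{start}\\
X_i\le C\cN+Y_i+\tfrac14X_{i+1},\label{step}
\end{gather}
with $C$ independent of $i$. Multiply \eqref{step} by $2^{-i}$, sum over $i$, and absorb the last term. With \eqref{Y} this gives $\sum2^{-i}X_i\ls\cN$. Then \eqref{start} completes the proof of \eqref{goal}.

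\subsection{Large coefficients: the iteration}

\paragraph{Verification of \eqref{start}.}
Let $Q=I\times Q'\in\cB_b\cap\cS_k$. Put $\ell=2^{-k}$, $m=m(b)$, $\rho_0=b\ell$ and $\rho_1=K^mb\ell\le\ell$. The function $h_Q-\vp_{\rho_0}*h_Q$ is bounded by $2$ and vanishes outside $3Q\cap\{d_k\le b\}$.

For the smooth part write $h_Q=\ell\,\partial_1(\Lambda_I\otimes h_{Q'})$. By \eqref{curl},
\[
\la f,\vp_{\rho_0}*h_Q\ra=\ell\,\la\vp_{\rho_0}*g,\Lambda_I\otimes\partial_jh_{Q'}\ra.
\]
If $I^-$ is the left half of $I$, then $\int w\Lambda_I\,dx_1=\frac12\int_{I^-}T_{k+1}w\,dx_1$ for every $w$. Hence, with $dS$ denoting surface measure,
\begin{equation}\label{faces}
|\la f,\vp_{\rho_0}*h_Q\ra|\le\ell\int_{\Gamma_k\cap\bar Q}|\vp_{\rho_0}*T_{k+1}g|\,dS.
\end{equation}
Since $g=R_jv$, we have $\vp_{\rho_0}*g=\Psi*v+\vp_{\rho_1}*g$, where $\Psi=R_j(\vp_{\rho_0}-\vp_{\rho_1})$. The bound $|R_j\vp_\rho(y)|\ls(\rho+|y|)^{-n}$ and the vanishing integral of $\vp_{\rho_0}-\vp_{\rho_1}$ give
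\[
|\Psi(y)|\ls(\rho_0+|y|)^{-n}\min\{1,\rho_1/|y|\}.
\]
Both $\vp_{\rho_1}$ and the restriction of $\Psi$ to $|y|>\rho_1$ are dominated by $C\rho_1(\rho_1+|y|)^{-n-1}$. Their contributions at a point $z$ are thus at most $Cv^*(x)$ for every $x$ with $|x-z|\le\rho_1$. Consequently
\[
|\vp_{\rho_0}*T_{k+1}g(z)|\ls\int_{|x-z|\le\rho_1}\Big(\frac{|T_{k+1}v(x)|}{(\rho_0+|x-z|)^n}+\frac{v^*(x)}{\rho_1^n}\Big)dx.
\]
Insert this in \eqref{faces} and integrate over the $3n$ flat pieces of $\Gamma_k\cap\bar Q$. We obtain
\[
b\,|\la f,h_Q\ra|\ls b\int_{3Q\cap\{d_k\le b\}}|f|
+\int_{3Q\cap\{d_k\le K^mb\}}\Big(\frac b{b+d_k}|T_{k+1}v|+K^{-m}v^*\Big).
\]

Now sum over $b$ and $Q$, using that the cubes $3Q$, $Q\in\cS_k$, overlap at most $3^n$ times. The terms with $f$ give at most $C\int|f|\sum_bbN_{b,0}\ls\cN$, by \eqref{N}. The terms with $v^*$ give at most $C\sum K^{-i}Y_i$. On the set $\{d_k\le K^mb\}$ we have
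\[
\frac b{b+d_k}\le K\sum_{i=0}^mK^{-i}1_{\{d_k\le K^ib\}}.
\]
So the remaining terms give at most $C\sum_iK^{-i}\sum_k\int_{E_k^i}|T_{k+1}v|$, where $E_k^i$ is the union of the sets $3Q\cap\{d_k\le K^ib\}$ with $Q\in\cB_b\cap\cS_k$ and $m(b)\ge i$.

The function $d_k$ has period $2^{-k-1}$ in $x_1$. Hence $E_k^i-\nu2^{-k-1}e_1\subseteq\Omega_k^i$ for integers $0\le\nu<2^{Ji}$, and Lemma~\ref{stretch} yields
\[
\sum_k\int_{E_k^i}|T_{k+1}v|\le X_i+Ji\|v\|_1.
\]
Since $K\ge2$, this proves \eqref{start}.

\paragraph{Verification of \eqref{step}.}
We first lengthen the averages in $x_1$. They then vary so slowly that we can spread the integral over ring domains $K$ times wider.

Fix $i$. The classes $b$ with $m(b)=i$ contribute at most $Y_i$ to $X_i$. Put
\[
L_k=2^{J(i+1)-k-1},\qquad w_k=T_{k+1-J(i+1)}v.
\]
Thus $w_k$ is an average over the length $L_k$, which is an integer multiple of $2^{-k}$. Let $\mathcal W_k$ consist of those $W\in\cS_k$ that lie in $B_Q^i-[0,L_k]e_1$ for some $Q\in\cB_b\cap\cS_k$ with $m(b)>i$. Let $b_W$ be the largest such $b$, and put $\Sigma_W=\Sigma_W(K^ib_W)$. By the periodicity of $d_k$ and Lemma~\ref{stretch} with $L=J$,
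\begin{equation}\label{long}
X_i\le Y_i+J\|v\|_1+\sum_k\sum_{W\in\mathcal W_k}\int_{\Sigma_W}|w_k|.
\end{equation}
Since $J\ge2$, the cube $W+L_ke_1$ and all cubes of $\cS_k$ inside $3W$ belong to $\cB_{b_W,i+1}$.

Let $\rho_W=\frac12K^{i+1}b_W2^{-k}\le2^{-k-1}$. On $\Sigma_W$ we use
\begin{equation}\label{wide}
|w_k|\le\vp_{\rho_W}*|w_k|+C\rho_WM(\nabla w_k).
\end{equation}
For $1\le\nu\le n$ we have $\partial_\nu v=\partial_1R_\nu u$, so that
\[
\partial_\nu w_k=L_k^{-1}\big(R_\nu u(\cdot+L_ke_1)-R_\nu u\big).
\]
Moreover $\rho_W/L_k=(K2^{-J})^{i+1}b_W$. Put $u^*=\sum_\nu M(R_\nu u)$. By \eqref{N} and \eqref{J}, the gradient terms in \eqref{wide} contribute to \eqref{long} at most
\[
C(K2^{-J})^{i+1}\int u^*\sum_bbN_{b,i+1}\ls\big(K2^{-J}D^{1/r'}\big)^{i+1}\cN\le\cN.
\]

The set $\Sigma_W$ is covered by $3n$ slabs of thickness $4\rho_W/K$. Hence $\vp_{\rho_W}*1_{\Sigma_W}\le C_n/K$, where $C_n$ depends only on $n$. This function vanishes outside $3W\cap\{d_k\le K^{i+1}b_W\}$, which is a subset of $\Omega_k^{i+1}$. So the first terms on the right of \eqref{wide} contribute at most $3^nC_nK^{-1}X_{i+1}$. Choosing $K\ge4\cdot3^nC_n$ gives \eqref{step}. This completes the proof of Theorem~\ref{endpoint}. \qed

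\section{The proof of the averaged estimate}

We prove \eqref{av} by reduction to a square function with shifted kernels. Logarithmic bounds for such square functions are well known, see C.~Muscalu \cite{Mu}. We need the following version, with the precise power.

\begin{lemma}\label{shift}
Let $N\ge1$. Suppose that the functions $\Phi_k$, $k\in\bZ$, have integral zero, are supported in $\{|x|\le C2^{-k}\}$, and satisfy
\[
\|\Phi_k\|_1\le C,\qquad\|\Phi_k(\cdot-y)-\Phi_k\|_1\le C2^{k+N}|y|.
\]
Then $\|(\sum_k|\Phi_k*g|^2)^{1/2}\|_p\ls N^{\beta_p}\|g\|_p$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
We may assume that only finitely many $\Phi_k$ are nonzero. We have
\[
|\widehat\Phi_k(\xi)|\ls\min\{2^{-k}|\xi|,\,1,\,2^{k+N}/|\xi|\},
\]
so the norm on $L^2$ is at most $C\sqrt N$. Next,
\[
\sum_k\int_{|x|>2|y|}|\Phi_k(x-y)-\Phi_k(x)|\,dx\ls\sum_{2^k|y|\le C}\min\{1,2^{k+N}|y|\}\ls N.
\]
By the Calder\'on--Zygmund theorem for $\ell^2$ valued kernels, the weak $(1,1)$ norm is at most $CN$. Marcinkiewicz interpolation gives the bound $CN^{1/p}$ for $p\le2$.

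Now let $|g|\le1$, and let $W$ be a cube of side $2^{-l}$. On $W$, the terms with $k\ge l$ depend only on $g1_{CW}$. By the $L^2$ bound, their square function has mean at most $C\sqrt N$ over $W$. For $k<l$, the oscillation of $\Phi_k*g$ on $W$ is at most $C\min\{1,2^{k+N-l}\}$, and this sequence has $\ell^2$ norm at most $C\sqrt N$. So the norm from $L^\infty$ to $\BMO(\ell^2)$ is at most $C\sqrt N$. Interpolation settles the case $p>2$.
\end{proof}

\paragraph{Proof of \eqref{av}.}
It suffices to treat one $\varepsilon\in\cA_1$ and integer $L$. The cubes with $\ell(Q)>2^L$ contribute to $\|\bS u^y\|_p$ at most $C\|\sum_{Q\in\cS_{-L}}\la u^y\ra_Q1_Q\|_p$. As $L\to\infty$ this tends to zero uniformly in $y$, first for $u\in L^1\cap L^p$ and then by density.

Let $h_k(x)=2^{kn}h_{[0,1)^n}(-2^kx)$. If $x\in Q\in\cS_k$, write the lower corner of $Q$ as $x-\zeta_k(x)$. Then $c_Q(u^y)=u*h_k(x+y-\zeta_k(x))$. The function
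\[
\Theta(x,z)=\Big(\sum_{k\ge-L}|u*h_k(z-\zeta_k(x))|^2\Big)^{p/2}
\]
is $2^L\bZ^n$ periodic in $x$. Therefore
\[
\int_{[0,2^L]^n}\int_{\bR^n}\Theta(x,x+y)\,dx\,dy=\int_{[0,2^L]^n}\int_{\bR^n}\Theta(x,z)\,dz\,dx.
\]
It remains to bound $\int\Theta(x,z)\,dz$ for fixed $x$.

Since $\varepsilon_1=1$, we have $h_k=\partial_1H_k$ with $H_k$ supported in $[-2^{-k},0]^n$. Each $\partial_jH_k$ is a measure with total variation at most $C$ and integral zero. Put $\rho_k=2^{-k-N}$. By \eqref{curl},
\[
u*h_k=2^{-N}u*\big[2^N(h_k-\vp_{\rho_k}*h_k)\big]-\sum_{j=1}^ng_j*\big[\vp_{\rho_k}*\partial_jH_k\big].
\]
The kernels in brackets satisfy the hypotheses of Lemma~\ref{shift}, and so do their translates by $\zeta_k(x)\in[0,2^{-k})^n$. Hence
\[
\Big(\int\Theta(x,z)\,dz\Big)^{1/p}\ls N^{\beta_p}\big(2^{-N}\|u\|_p+\|v\|_p\big).
\]
Choose $N=\lceil\log_2(2+\|u\|_p/\|v\|_p)\rceil$. \qed

\section{Sharpness}\label{sharp}

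In this section we prove the negative part of Theorem~\ref{main}, for every $\varepsilon\in\cA_1$, and then \eqref{avsharp}. Complex valued examples are admissible, since $P$ and $R_1$ commute with conjugation. The use of thin slabs, and of sums of them over many scales, comes from \cite[Section 7]{LMM}. We modify those examples so as to control the $L^1$ and $L^\infty$ norms.

Write $\tilde x=(x_1,x_3,\dots,x_n)$. Fix an odd Schwartz function $\psi$ on $\bR$ with $\widehat\psi\in C_c^\infty(\bR\setminus\{0\})$ and $\int_0^\infty\psi=1$. If $\Pi\in C_c^\infty(\bR^n)$ and $B$ is a trigonometric polynomial without constant term, then
\begin{equation}\label{osc}
\lim_{\lambda\to\infty}\big\|R_1\big(\Pi\,B(\lambda\cdot)\big)-\Pi\,(R_1B)(\lambda\cdot)\big\|_t=0,\qquad1<t\le\infty.
\end{equation}
For $t=2$ and $t=\infty$ this is dominated convergence on the Fourier side. The other cases follow by H\"older's inequality, as the difference is bounded in every $L^t$ with $1<t<\infty$.

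\subsection{Necessity of the conditions \eqref{range}}

\paragraph{One slab.}
Choose $\alpha$ on $\bR^{n-1}$ with $\widehat\alpha\in C_c^\infty$ whose integral against $\prod_{i\ne2}h_{[0,1)}^{\varepsilon_i}(x_i)$ equals $1$. For $0<\delta\le1$ put $u_\delta(x)=\alpha(\tilde x)\psi(x_2/\delta)$. Then
\begin{equation}\label{slab}
\la u_\delta,h_{[0,1)^n}\ra=\delta+O(\delta^2),\qquad R_1u_\delta(x)=\delta\,G_\delta(\tilde x,x_2/\delta),
\end{equation}
where $\widehat G_\delta=-\sqrt{-1}\,\xi_1(\xi_2^2+\delta^2|\tilde\xi|^2)^{-1/2}\,\widehat\alpha\,\widehat\psi$. The functions $G_\delta$ are odd in the last argument and form a bounded set in the Schwartz class.

Assume \eqref{est}. Fix a small $\delta$ and test with $u_\delta(2^k\cdot)$, $k\in\bZ$. Since $P$ and $R_1$ commute with dyadic dilations, we get the equality in \eqref{range}. Now \eqref{slab} gives $\delta\le C\delta^{1/p+\theta}$ for small $\delta$, so $\theta\le1/p'$.

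\paragraph{Many scales.}
We show that $\theta\le1/2$. If $s=1$, this follows from $\theta\le1/p$ and $\theta\le1/p'$. The case $p=\infty$ is case (a), which is excluded below. So let $s>1$ and $1<p<\infty$. Let $\delta=1/N$ with $N$ a large integer, and put
\[
B(x)=e^{\pi\sqrt{-1}(x_1+x_3+\dots+x_n)}\sum_{z\in2\bZ}\psi\Big(\frac{x_2-z}\delta\Big),\qquad
\omega(t)=c\sum_{z\in2\bZ}\frac{\delta^2}{\delta^2+(t-z)^2}.
\]
Then $B$ is a trigonometric polynomial. For a small absolute constant $c$ we have $0\le\omega\le1$, and the mean of $\omega$ is at most $\delta$. Computing $R_1B$ as in \eqref{slab} gives
\[
|B|+\delta^{-1}|R_1B|\ls\omega(x_2).
\]
Every dyadic interval of length $1$ has exactly one even endpoint, so $|c_Q(B)|\ge c_1\delta$ for all $Q\in\cS_0$, with $c_1=c_1(n)>0$.

Fix a nonzero $\Pi_0\in C_c^\infty$ with $0\le\Pi_0\le1$. For integers $k_1<\dots<k_N$ define
\[
\Pi_m=\Pi_{m-1}\cdot\big(1-\omega(2^{k_m}x_2)\big),\qquad u=\sum_{m=1}^N\Pi_{m-1}B(2^{k_m}\cdot).
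\]
By telescoping, $\sum_m\Pi_{m-1}\omega(2^{k_m}x_2)\le\Pi_0$. Hence $\|u\|_r\ls1$. If the $k_m$ are chosen successively large enough, then $\|R_1u\|_s\ls\delta$ by \eqref{osc}, and
\[
\int\Pi_M\big|_{M=N}\ge\tfrac12(1-\delta)^N\int\Pi_0\gtrsim1,\qquad
|c_Q(u)|\ge c_1\delta\,\Pi_{m-1}(x)-\delta^2\quad(x\in Q\in\cS_{k_m}).
\]
For the last inequality, note that $\Pi_{m-1}$ and the earlier summands are uniformly continuous, while each later summand tends weakly to zero as its frequency grows.

Thus $\bS u\ge\sqrt N(c_1\delta\,\Pi_N-\delta^2)$. Integration over the support of $\Pi_0$ gives $\|Pu\|_p\gtrsim\delta^{1/2}$. Now \eqref{est} implies $\delta^{1/2}\le C\delta^\theta$, so $\theta\le1/2$.

\subsection{The three exceptional cases}

\paragraph{Case (a).}
Take a smooth function of integral $1$ with compact support in $(\frac12,1)\times(0,\frac12)^{n-1}$, and let $\phi$ be its odd extension in $x_2$. Both $\phi$ and $R_1\phi$ are odd in $x_2$, and they are bounded by $C\min\{|x|,|x|^{-1}\}$. So $u=\sum_{m=1}^N\phi(2^m\cdot)$ satisfies $\|u\|_\infty+\|R_1u\|_\infty\ls1$.

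The coefficient $c_{[0,2^l)^n}(\phi)$ equals $0$ for $l<0$, $-1$ for $l=0$, and $2^{-ln}$ for $l>0$. Hence the mean of $Pu$ over $[0,2^{-N-1})^n$ is $N\big(-1+(2^n-1)^{-1}\big)$. This is unbounded in $N$, because $n\ge2$.

\paragraph{Case (b).}
Let $u=\sum_{m=1}^N2^mu_{2^{-m}}$. Then $\|u\|_1\ls N$. By \eqref{slab}, $\|Pu\|_p\ge N-C$ and
\[
|R_1u(x)|\ls\sum_m\min\big\{2^m|x_2|,(2^m|x_2|)^{-1}\big\}\ls1.
\]
So \eqref{est} would give $N\le CN^{1-\theta}$ for large $N$, which is false.

\paragraph{Case (c).}
Here $p=2$. Let $\Delta\subset\bR^{n-1}$ be the simplex of points with nonnegative coordinates whose sum is less than $1/3$. Put $u(x)=1_\Delta(\tilde x)\psi(x_2/\delta)$. Then $\|u\|_\infty\ls1$, and $\partial_1u$ is a measure of total variation at most $C\delta$.

The spectrum of $u$ lies in $\{|\xi|\ge c/\delta\}$. On this set $|\xi|^{-1}$ agrees with the Fourier transform of a function of $L^1$ norm at most $C\delta$, as one sees by summing over dyadic annuli. Therefore $\|R_1u\|_1\ls\delta^2$.

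Let $\ell=4^{-m}\ge C\delta$ with $m\ge1$. Then $(1-\ell)/3\in\ell\bZ$. In the positive orthant of $\bR^{n-1}$ there are at least $c\ell^{2-n}$ dyadic cubes $\tilde Q$ of side $\ell$ whose lower corner has coordinate sum $(1-\ell)/3$. Each of them meets $\Delta$ in a corner simplex of side $\ell/3$, on which its Haar function equals $1$. So the cube $Q=\{\tilde x\in\tilde Q,\ 0\le x_2<\ell\}$ satisfies $|\la u,h_Q\ra|\gtrsim\delta\ell^{n-1}$. Each of these scales contributes at least $c\delta^2$ to $\|Pu\|_2^2$. Thus
\[
\|Pu\|_2^2\gtrsim\delta^2\log(1/\delta)\gtrsim\log(1/\delta)\,\|u\|_\infty\|R_1u\|_1.
\]
The proof of Theorem~\ref{main} is complete. \qed

\subsection{The logarithm in Theorem~\ref{average}}

It suffices to prove the lower bound in \eqref{avsharp} for $P=P^{(e_1)}$, with $\delta=2^{-N}$ and with $\|R_1u\|_p\le C\delta$. Let $B(x)=e^{\sqrt{-1}\delta x_1}F'(x_2)$, where $F$ is a trigonometric polynomial. If $\ell=\ell(Q)\le2^N$ and the second side of $Q$ is $[\nu,\nu+\ell)$, then
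\begin{equation}\label{coef}
|c_Q(B^y)|\simeq\delta\,|F(y_2+\nu+\ell)-F(y_2+\nu)|.
\end{equation}
Let $\bS_0$ be the part of $\bS$ with $1\le\ell(Q)\le2^N$. For periodic $|w|$ let $[w]_p^p$ be the mean of $|w|^p$. We choose $F$ so that
\begin{equation}\label{per}
[R_1B]_p\ls\delta[B]_p,\qquad[\bS_0B^y]_p\gtrsim\delta N^{\beta_p}[B]_p\quad\text{for all }y.
\end{equation}

For $p\ge2$ take $F(t)=e^{2\pi\sqrt{-1}\,t/3}$. The difference in \eqref{coef} has modulus $\sqrt3$ for $\ell=1,2,\dots,2^N$, and \eqref{per} follows.

For $p<2$ let $L=2^{N+1}+1$ and $F(t)=\sum_{z\in L\bZ}\chi(t-z)$, where $\widehat\chi\in C_c^\infty(\bR\setminus\{0\})$ and $|\chi|\ge2$ on $[0,1]$. For large $N$ we have $[B]_p^p\simeq1/L$ and, as in \eqref{slab}, $[R_1B]_p^p\ls\delta^p/L$. Given $y$, the integers $\nu$ with $y_2+\nu\in[0,1)+L\bZ$ form one residue class modulo $L$. There is $m_0$, depending only on $\chi$, such that for these $\nu$,
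\[
|F(y_2+\nu+2^m)-F(y_2+\nu)|\ge1,\qquad m_0\le m\le N.
\]
If moreover $2^m$ divides $\nu$, then $\bS_0B^y\gtrsim\delta$ for $x_2\in[\nu+2^{m-1},\nu+2^m)$. These intervals are disjoint for different pairs $(\nu,m)$. Since $L$ is odd, those with a given $m$ cover a set of density $1/(2L)$. Hence $[\bS_0B^y]_p^p\gtrsim\delta^pN/L$, which gives \eqref{per}.

Finally put $u=\Pi(\cdot/\lambda)B$, where $\Pi\in C_c^\infty$ equals $1$ on $[-1,1]^n$. For large $\lambda$ we have $\|u\|_p\simeq\lambda^{n/p}[B]_p$, and $\|R_1u\|_p\ls\delta\|u\|_p$ by \eqref{osc} and \eqref{per}. The coefficients of $u^y$ and $B^y$ agree on cubes inside $[-\lambda,\lambda]^n-y$, and $\bS_0B^y$ has a period independent of $y$. So for large $\lambda$,
\[
\|Pu^y\|_p\gtrsim\lambda^{n/p}[\bS_0B^y]_p\gtrsim\delta N^{\beta_p}\|u\|_p\qquad\text{for all }y.
\]
This proves \eqref{avsharp}. \qed

\noindent{\bf AMS Subject classification:} 42B20, 42B25, 42C40, 49J45.

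\end{document}
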